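\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\m{\mathbf{m}}
\newcommand\F{\mathcal{F}}
\newcommand\eps{\varepsilon}

\title{Narrow polynomial progressions in the primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tao and Ziegler proved that if $P_1,\dots,P_k\in\Z[\m]$ have a common constant term and $N$ is large, then every set of primes up to $N$ of relative density at least $\delta$ contains a progression $a+P_1(r),\dots,a+P_k(r)$ with $0<r<\log^L N$. We give a short proof which, apart from textbook facts, uses only the Bergelson--Leibman theorem. Our exponent $L$ depends only on $k$ and the degrees, a refinement that Tao and Ziegler later obtained from their concatenation theorem. The main ingredients are an elementary correlation estimate for Selberg's sieve, valid for all distinct shifts of polylogarithmic size, and a mean square approximation of polynomial dual functions by linear ones, which replaces the averaged local Gowers norms.
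\end{abstract}

\maketitle

\section{Introduction}

\subsection{Previous results}

Write $[N]:=\{n\in\Z:1\le n\le N\}$, and let $\mathbb P$ be the set of primes. Our starting point is the polynomial extension of Szemer\'edi's theorem due to Bergelson and Leibman \cite{bl}, in its finitary multidimensional form.\footnote{This follows from the recurrence theorem \cite[Theorem A]{bl} by compactness. Given a counterexample for every $K$, subtract from it a uniformly random element of $[K]^d$ and take a weak limit. The result is a stationary random subset of $\Z^d$ of density at least $\eta$ which almost surely contains no such configuration with $r\geq 1$.}

\begin{theorem}[Polynomial Szemer\'edi theorem]\label{bl}
Let $\vec P_1,\dots,\vec P_k\in\Z[\m]^d$ vanish at $0$, and let $\eta>0$. There is a natural number $K$ such that every subset of $[K]^d$ of density at least $\eta$ contains points $y,y+\vec P_1(r),\dots,y+\vec P_k(r)$ with $r\in[K]$.
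\end{theorem}

Green and Tao \cite{gt} transferred Szemer\'edi's theorem to subsets of $\mathbb P\cap[N]$ of relative density $\delta>0$. Tao and Ziegler did the same for polynomial progressions $a+P_1(r),\dots,a+P_k(r)$, first with $r\le N^{o(1)}$ in \cite{tz}, and then with $r<\log^LN$ in \cite{narrow}. In the latter paper $L$ depends on $\delta$, except in the linear case. They removed this dependence in \cite{patterns} by means of a concatenation theorem for Gowers norms. For arithmetic progressions, Shao \cite{shao,shao2} has found explicit exponents, most recently $k2^{k-3}+\eps$ for $k\geq3$.

The proof in \cite{narrow} combines the densification method of Conlon, Fox, and Zhao \cite{cfz} with a large part of \cite{tz}: a correlation estimate for a smoothed sieve, tools for averaging its error term over polynomial shifts, and a weighted generalized von Neumann theorem for averaged local Gowers norms. Lott, Magyar, Petridis, and Pintz \cite{lmpp} give a more self-contained account, which extends to higher dimensions. It follows the same route and quotes the sieve estimate.

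\subsection{Main result}

We give a new proof of the main theorem of \cite{narrow}, including the uniformity in $\delta$ from \cite{patterns}.

\begin{theorem}[Narrow polynomial progressions in the primes]\label{main}
For all $k\ge2$ and $d\ge1$ there is $L=L(k,d)$ with the following property. Let $P_1,\dots,P_k\in\Z[\m]$ have degree at most $d$ and satisfy $P_1(0)=\dots=P_k(0)$. Let $\delta>0$, and let $N$ be large enough in terms of these data. If $A\subset\mathbb P\cap[N]$ and $|A|\ge\delta|\mathbb P\cap[N]|$, then there are integers $a,r$ with $0<r<\log^LN$ and $a+P_1(r),\dots,a+P_k(r)\in A$.
\end{theorem}

As in the earlier proofs, we majorize the primes by a sieve weight $\nu$ and model $A$ by a bounded function. Three changes shorten the argument enough that all of it can be given here.

First, we apply the $W$-trick to the primes up to almost $\log\log N$. The correlations of $\nu$ are then $1+o(1)$ at \emph{every} tuple of distinct polylogarithmic shifts, so there is no singular series to average. With Selberg's original weights, this estimate needs neither the zeta function nor a smooth cutoff.

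Second, we use PET induction with weights only to show that $\nu-1$ is orthogonal to a product of two dual functions. For this it is enough to eliminate all the unknown functions. There is no need to arrive at a Gowers norm, and the polynomials in the induction have just one variable.

Third, that orthogonality allows us to approximate dual functions in the \emph{unweighted} $L^2$ norm. The passage from polynomial to linear patterns can therefore be made for bounded functions, where van der Corput's inequality needs only bounded shifts. The resulting linear patterns have very small slopes, and this is why $L$ does not depend on $\delta$.

We have not seen these three devices in earlier proofs, but the surrounding methods are known. PET induction is due to Bergelson \cite{pet}, and its bookkeeping with active and inactive functions comes from \cite{tz}. The linear case of Proposition \ref{two} and its use for densification go back to \cite{cfz}; see \cite{shao,shao2} for narrow versions. Our form of the densification induction is taken from \cite{narrow}. The minimax proof of the dense model theorem is that of Gowers \cite{gowers} and Reingold, Trevisan, Tulsiani, and Vadhan \cite{rttv}. Lemma \ref{many} adapts the change of variables of Zhao \cite{zhao} and the clearing of denominators in \cite{tz,narrow}. Section \ref{lin-sec} is modelled on the ergodic theory of polynomial averages \cite{hk,leibman} and on a projection argument of Frantzikinakis \cite{fr}.

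\section{Preliminary reductions}\label{prelim-sec}

Let $J$ be a natural number, sufficiently large in terms of $k$ and $d$, and put $L:=4^{J+1}+2$. Suppose that Theorem \ref{main} fails for this $L$. Then there are $P_1,\dots,P_k$ and $\delta$ for which a counterexample $A\subset\mathbb P\cap[N']$ exists along a sequence $N'\to\infty$. After subtracting the common constant term and replacing any repeated polynomials by new ones, we may assume that the $P_i$ are distinct and vanish at $0$.

Objects may depend on $N'$ unless they are called \emph{fixed}; the data $k,d,P_i,\delta,J,L$ are fixed. The symbols $O()$, $\ll$, $o()$ refer to the limit $N'\to\infty$, with fixed implied constants. An estimate proved for an arbitrary $N'$-dependent object is automatically uniform over objects obeying the same bounds, since we may choose the worst one for each $N'$. We write $\E$ for the average over a finite set, and $p$ always denotes a prime.

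Set
\[
w:=\frac{\log\log N'}{\sqrt{\log\log\log N'}},\qquad W:=\prod_{p\le w}p,\qquad N:=\lfloor N'/W\rfloor,\qquad M:=\lfloor\log^{L-1}N\rfloor .
\]
Since $W\le4^w$, this choice of $w$ gives both
\begin{equation}\label{w}
W=\log^{o(1)}N\qquad\text{and}\qquad\log\log N=o(w\log w).
\end{equation}
By Chebyshev's estimate and the pigeonhole principle, there is $b\in[W]$ coprime to $W$ such that
\[
B:=\{n:\sqrt N<n\le N,\ Wn+b\in A\}\quad\text{satisfies}\quad|B|\gg\frac{NW}{\phi(W)\log N}.
\]
Identify $[N]$ with $X:=\Z/N\Z$. For $F:X\to\R$, write $\int F:=\E_{x\in X}F(x)$ and $T^hF(x):=F(x+h)$. The function
\[
f:=\frac{\phi(W)\log N}{10JW}1_B
\]
has $\int f\gg1$. The polynomials $\tilde P_i(\m):=P_i(W\m)/W$ are distinct, vanish at $0$, and have integer coefficients of size $O(W^{d-1})$. Define
\[
\Lambda(f_1,\dots,f_k):=\E_{m\in[M]}\int\prod_{i=1}^kT^{\tilde P_i(m)}f_i .
\]
We claim that
\begin{equation}\label{zero}
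\Lambda(f,\dots,f)=0 .
\end{equation}
Otherwise there are $m\in[M]$ and $n_1,\dots,n_k\in B$ for which the integers $n_i-\tilde P_i(m)$ are congruent modulo $N$. These integers differ by less than $N$, so they have a common value $n$. Then $Wn+b+P_i(Wm)\in A$ for all $i$. Since $0<Wm<\log^LN'$, this contradicts the choice of $A$.

For bounded functions, on the other hand, we have a lower bound. It is essentially \cite[Theorem 3.2]{tz}, and we prove it by the averaging method of Varnavides \cite{var}.

\begin{theorem}[Counting progressions in the dense case]\label{dense}
If $g:X\to[0,1]$ and $\int g\gg1$, then $\Lambda(g,\dots,g)\gg1$.
\end{theorem}

\begin{proof}
Fix $\eta>0$ with $\int g\ge3\eta$, so that $E:=\{g\ge\eta\}$ has density at least $2\eta$. Write $P_i=\sum_{l=1}^dc_{il}\m^l$, and let $K$ be given by Theorem \ref{bl} for $\eta$ and $\vec P_i:=(c_{i1}\m,\dots,c_{id}\m^d)$. For $x\in X$ and $m\in[M/K]$, define $\pi:\Z^d\to X$ by $\pi(y):=x+\sum_ly_lW^{l-1}m^l$. Then
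\[
\pi(y+\vec P_i(r))=\pi(y)+\tilde P_i(rm).
\]
For each $m$, the density of $\pi^{-1}(E)$ in $[K]^d$ has mean at least $2\eta$ as $x$ varies, so it is at least $\eta$ for at least $\eta N$ values of $x$. Each such pair $(x,m)$ yields $y\in[K]^d$ and $r\in[K]$ with $\pi(y)+\tilde P_i(rm)\in E$ for all $i$. The pair $(\pi(y),rm)\in X\times[M]$, together with $(y,r)$, determines $(x,m)$. Hence $\Lambda(g,\dots,g)\ge\eta^{k+1}K^{-d-1}\lfloor M/K\rfloor/M$.
\end{proof}

In view of \eqref{zero} and Theorem \ref{dense}, the next result gives a contradiction, and so proves Theorem \ref{main}.

\begin{theorem}[Bounded model]\label{model}
There is $g:X\to[0,1]$ such that $\int g=\int f+o(1)$ and $\Lambda(g,\dots,g)=\Lambda(f,\dots,f)+o(1)$.
\end{theorem}

Its proof occupies Sections \ref{sieve-sec}--\ref{dens-sec}.

\section{The enveloping sieve}\label{sieve-sec}

\begin{proposition}[A majorant with independent shifts]\label{sieve}
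There is $\nu:X\to[1/2,\infty)$ with $f\le\nu$ such that, for $j\le J$ and integers $h_1,\dots,h_j=O(M^{O(1)})$,
\begin{align}
\int T^{h_1}\nu\cdots T^{h_j}\nu&=1+o(1)&&\text{if the $h_i$ are distinct,}\label{indep}\\
\int T^{h_1}\nu\cdots T^{h_j}\nu&=o(\sqrt M)&&\text{in all cases.}\label{crude}
\end{align}
\end{proposition}

\begin{proof}
We use Selberg's weight, written in terms of Ramanujan sums; compare \cite{rr,restriction}. Let $R:=N^{1/(5J)}$, and let $\mathcal Q$ be the set of squarefree $q\le R$ coprime to $W$. For $p>w$ and $q\in\mathcal Q$, put
\[
e_p(n):=\begin{cases}-1&\text{if }p\mid Wn+b,\\ \frac1{p-1}&\text{otherwise,}\end{cases}
\qquad e_q:=\prod_{p\mid q}e_p .
\]
The means of $e_p$, $e_p^2$ and $|e_p|$ modulo $p$ are $0$, $\frac1{p-1}$ and $\frac2p$ respectively. On $[N]$, define
\[
\nu_0:=\frac1G\Big(\sum_{q\in\mathcal Q}e_q\Big)^2\quad\text{and}\quad\nu:=\frac{1+\nu_0}2,\qquad\text{where }G:=\sum_{q\in\mathcal Q}\frac1{\phi(q)} .
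\]
If $n\in B$, then $Wn+b$ is a prime exceeding $R$, so $\nu_0(n)=G$. Also
\[
\frac W{\phi(W)}G=G\sum_{q\mid W}\frac1{\phi(q)}\ge\sum_{q\le R}\frac{\mu^2(q)}{\phi(q)}\ge\sum_{n\le R}\frac1n\ge\log R .
\]
Thus $f\le\nu$. By expanding the products, it suffices to prove \eqref{indep} and \eqref{crude} for $\nu_0$.

The function $G^j\prod_i\nu_0(n+h_i)$ is the sum of the terms $\prod_i(e_{q_i}e_{q_i'})(n+h_i)$ over $q_1,q_1',\dots,q_j,q_j'\in\mathcal Q$. There are at most $R^{2J}$ terms, each bounded by $1$ and of period at most $R^{2J}$, and wraparound in $X$ affects only $O(M^{O(1)})$ values of $n$. With total error $O(R^{4J}/N)=o(1)$, we may therefore replace the integral of each term by its mean over a period. By the Chinese remainder theorem this mean is $\prod_p\alpha_p$, which we compare with $\prod_p\beta_p$, where
\[
\alpha_p:=\E_{n\in\Z/p\Z}\prod_ie_p(n+h_i)^{a_{p,i}},\qquad\beta_p:=\prod_i\E_{n\in\Z/p\Z}\,e_p(n)^{a_{p,i}},
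\]
and $a_{p,i}\in\{0,1,2\}$ is the exponent of $p$ in $q_iq_i'$. We have $\prod_p\beta_p=\prod_i1_{q_i=q_i'}/\phi(q_i)$, and the sum of this over all terms is exactly $G^j$.

Call $p$ \emph{shared} in a given term if $a_{p,i}>0$ for at least two indices $i$. If $p$ is not shared, then $\alpha_p=\beta_p$. The mean of $|e_p(n+h)e_p(n+h')|$ is $\frac1{p-1}\le\frac2p$ if $p\mid h-h'$, and is $\frac{3p-4}{p(p-1)^2}\le\frac4{p^2}$ otherwise. So, with $\Delta:=\prod_{i<i'}(h_i-h_{i'})$, a shared prime satisfies
\[
|\alpha_p|,|\beta_p|\le\gamma_p:=\begin{cases}2/p&\text{if }p\mid\Delta,\\4/p^2&\text{otherwise.}\end{cases}
\]
Consider the terms whose set of shared primes is $S$. Each $p\in S$ can be distributed among the $q_i,q_i'$ in at most $4^J$ ways. Let $r_i,r_i'\in\mathcal Q$ be the parts of $q_i,q_i'$ made of unshared primes. These primes contribute $\prod_i1_{r_i=r_i'}/\phi(r_i)$ to either product, and this has sum at most $G^j$ over the $r_i,r_i'$. Summing over non-empty $S$, we obtain
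\begin{equation}\label{euler}
\Big|\int T^{h_1}\nu_0\cdots T^{h_j}\nu_0-1\Big|\le2\Big(\prod_{w<p\le R}(1+4^J\gamma_p)-1\Big)+o(1).
\end{equation}
By Mertens' theorem the right side is $O(\log^{2\cdot4^J}N)=o(\sqrt M)$, which gives \eqref{crude}. If the $h_i$ are distinct, then $0<|\Delta|\le\log^{O(1)}N$, so $\Delta$ has $O(\log\log N/\log w)$ prime factors exceeding $w$. By \eqref{w},
\[
\sum_{p>w}\gamma_p\ll\frac1w+\frac{\log\log N}{w\log w}=o(1),
\]
and \eqref{indep} follows.
\end{proof}

\begin{corollary}[Polynomial shifts]\label{forms}
Let $j\le J$, and let $Q_1,\dots,Q_j$ be distinct integer polynomials in $n=O(1)$ variables, of degree $O(1)$ and with coefficients $O(M^{O(1)})$. Let $\sqrt M\le H\le M$, and let each $\nu_i$ be $\nu$ or $\nu-1$. Then
\[
\E_{y\in[H]^n}\Big|\int\prod_{i=1}^jT^{Q_i(y)}\nu_i\Big|
\]
is $1+o(1)$ if every $\nu_i$ is $\nu$, and is $o(1)$ otherwise.
\end{corollary}

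\begin{proof}
By the Schwartz--Zippel lemma, the $Q_i(y)$ are distinct outside a proportion $O(1/H)$ of the $y$. The exceptional $y$ contribute $o(1)$ by \eqref{crude}. For the others, expand the factors $\nu-1$ and apply \eqref{indep}.
\end{proof}

\section{Dual functions}\label{dual-sec}

From now on, a \emph{polynomial} is an element of $\Z[\m]$ of degree at most $d$ with coefficients $O(M^{O(1)})$. We write $Q^h(\m):=Q(\m+h)$. If $Q$ is non-constant and $h\ne h'$, then
\begin{equation}\label{diff}
Q^h-Q^{h'}\text{ is non-zero and has degree }\deg Q-1 .
\end{equation}
A function on $X$ is \emph{bounded} if it is $O(1)$ pointwise, and \emph{dominated} if it is $O(\nu)$ pointwise. Since $\nu\ge1/2$, bounded functions are dominated, and so is $\nu-1$. A \emph{dual function} of length $n$ is a function
\begin{equation}\label{dual}
D=\E_{m\in[M]}\prod_{i=1}^nT^{Q_i(m)}f_i ,
\end{equation}
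where the $Q_i$ are distinct non-constant polynomials and the $f_i$ are dominated. Its \emph{degree} is $\max_i\deg Q_i$.

Let $s=s(k,d)\ge k-1$ be a natural number, to be specified in Section \ref{lin-sec} independently of $J$. We take $J$ large in terms of $s$. The aim of this section is the following estimate.

\begin{proposition}[Orthogonality to two dual functions]\label{two}
If $D,D'$ are dual functions of length at most $s$, then $\int(\nu-1)DD'=o(1)$.
\end{proposition}

We will use it only through one consequence. Let $u$ be dominated, and let $\Phi$ be a linear combination, with fixed coefficients, of a fixed number of dual functions of length at most $s$. By the Cauchy--Schwarz inequality and the proposition,
\begin{equation}\label{key}
\Big|\int u\Phi\Big|^2\le C\int\nu\Phi^2=C\int\Phi^2+o(1),
\end{equation}
where $C$ depends only on the implied constant in $u=O(\nu)$.

We set up PET induction in a form that will also serve in Section \ref{lin-sec}. A \emph{system} consists of an interval $I\subset[M]$ and finitely many pairs $(Q_\alpha,f_\alpha)$, each formed of a polynomial and a function. Its \emph{value} is
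\[
V:=\frac1M\sum_{m\in I}\int\prod_\alpha T^{Q_\alpha(m)}f_\alpha .
\]
Some of the pairs with non-constant polynomials are labelled \emph{active}. A \emph{step} with parameter $h\in\Z$ has two parts.
\begin{enumerate}
\item Choose an active polynomial of least degree and subtract it from every polynomial of the system. This does not change the value.
\item Give each pair $(Q_\alpha,f_\alpha)$ whose polynomial is now non-constant a \emph{twin} $(Q_\alpha^h,f_\alpha)$ with the same label. The other pairs are discarded or made inactive.
\end{enumerate}
A step at most doubles the number of pairs. In applications we will also alter the interval and some of the functions, which has no effect on the next lemma.

\begin{lemma}[PET induction]\label{pet}
Starting from at most $n$ active pairs, any sequence of steps leaves no active pair after at most $t(n,d)$ steps, where $t(n,d)$ depends only on $n$ and $d$.
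\end{lemma}

\begin{proof}
Let $\tau_l$ be the number of distinct leading coefficients among the active polynomials of degree $l$, and call $(\tau_d,\dots,\tau_1)$ the \emph{type}. Subtracting an active polynomial of least degree $l$ lowers $\tau_l$ by one and preserves $\tau_{l'}$ for $l'>l$. Twins add no new leading terms. So each step lowers the type in the lexicographic order, which is a well-ordering. After one step there are at most $2n$ active pairs, and hence only finitely many possible types. By induction on the type, for all $n$ at once, the number of steps is bounded in terms of $n$ and the initial type. The latter also has only finitely many possibilities.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
Call a system \emph{admissible} if
\begin{enumerate}
\item[(a)] its polynomials are distinct;
\item[(b)] its active functions are dominated, and each inactive function is $\nu$ or $\nu-1$;
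\item[(c)] it has an inactive pair $(Q_0,\nu-1)$ such that $Q_\alpha-Q_0$ is non-constant for every active $\alpha$.
\end{enumerate}
All systems below have at most $2^{t(2s,d)}(2s+1)$ pairs, and we take $J$ at least this large. Their values are then $o(M)$, by \eqref{crude}.

If the proposition fails, pass to a subsequence on which $|\int(\nu-1)DD'|\gg1$. Write $D$ and $D'$ as in \eqref{dual}, with variables $m$ and $m+h$. This gives
\[
\int(\nu-1)DD'=\frac1M\sum_{|h|<M}V_h ,
\]
where $V_h$ is the value of the system on $[M]\cap([M]-h)$ with inactive pair $(0,\nu-1)$ and active pairs $(Q_i,f_i)$ and $((Q_i')^h,f_i')$. By \eqref{diff}, this system is admissible for all but $O(1)$ values of $h$, and those values contribute $o(1)$. So some admissible system has $|V|\gg1$.

Given an admissible system with $|V|\gg1$ and at least one active pair, we show that a step leads to another admissible system with $|V|\gg1$. Carry out the subtraction, and let $\mathcal C$ be the set of $\alpha$ for which $Q_\alpha$ is now constant. By (c), $0\notin\mathcal C$. The product of the factors indexed by $\mathcal C$ is $O(\rho)$, where $\rho:=\prod_{\alpha\in\mathcal C}T^{Q_\alpha}\nu$, and $\int\rho=1+o(1)$ by (a) and \eqref{indep}. The Cauchy--Schwarz inequality gives
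\[
V^2\ll\int\rho\,\Big(\frac1M\sum_{m\in I}\prod_{\alpha\notin\mathcal C}T^{Q_\alpha(m)}f_\alpha\Big)^2=\frac1M\sum_{|h|<M}V_h .
\]
Now $V_h$ is the value of the system on $I\cap(I-h)$ formed by the inactive pairs $(Q_\alpha,\nu)$ for $\alpha\in\mathcal C$, together with the pairs indexed outside $\mathcal C$ and their twins.

This system satisfies (b). By \eqref{diff}, it satisfies (a) for all but $O(1)$ values of $h$. The same holds for (c): if $\alpha$ is active, then the coefficient of some positive power of $\m$ in $Q_\alpha^h-Q_0$ is non-zero at $h=0$, and so vanishes for at most $d$ values of $h$. The exceptional $h$ again contribute $o(1)$, so one of the admissible systems has $|V_h|\gg1$.

By Lemma \ref{pet}, after at most $t(2s,d)$ steps we reach an admissible system with $|V|\gg1$ and no active pair. This contradicts Corollary \ref{forms}.
\end{proof}

\section{The dense model theorem}\label{model-sec}

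Let $\F$ be the set of all functions
\[
\psi=\E_{m\in[M]}\prod_{i=1}^sT^{a_im}F_i,\qquad a_i\in\Z,\quad1\le|a_i|\le W^d,\quad F_i:X\to[-1,1].
\]
This set is compact, contains $1$, and is closed under negation. On merging factors with equal $a_i$, we see that its elements are dual functions of length at most $s$. Call a dual function \eqref{dual} \emph{tame} if the $f_i$ are bounded and the $Q_i$ have coefficients $O(W^{d-1})$.

We divide Theorem \ref{model} into three statements.

\begin{theorem}[Model for linear dual functions]\label{weak}
There is $g:X\to[0,1]$ such that $\int(f-g)\psi=o(1)$ for all $\psi\in\F$.
\end{theorem}

\begin{theorem}[Linearization]\label{lin}
Let $u$ be dominated, and suppose that $\int u\psi=o(1)$ for all $\psi\in\F$. Then $\int uD=o(1)$ for all tame dual functions $D$ of length $k-1$.
\end{theorem}

\begin{theorem}[Densification]\label{dens}
Let $u$ be dominated, and suppose that $\int uD=o(1)$ for all tame dual functions $D$ of length $k-1$. Then $\Lambda(f_1,\dots,f_k)=o(1)$ whenever the $f_i$ are dominated and one of them is $u$.
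\end{theorem}

To deduce Theorem \ref{model}, take $g$ from Theorem \ref{weak}. Since $1\in\F$, we have $\int g=\int f+o(1)$. The other two theorems, applied to $u:=f-g$, show that each of the $k$ terms $\Lambda(g,\dots,g,u,f,\dots,f)$ is $o(1)$. These terms sum to $\Lambda(f,\dots,f)-\Lambda(g,\dots,g)$.

Theorem \ref{weak} rests on the following lemma, in which the number of factors is unrestricted.

\begin{lemma}[Orthogonality to many linear dual functions]\label{many}
For every fixed $K\ge0$ and all $\psi_1,\dots,\psi_K\in\F$, we have $\int(\nu-1)\psi_1\cdots\psi_K=o(1)$.
\end{lemma}

\begin{proof}
Write $\psi_j(x)=\E_{m_j\in[M]}\prod_iF_{ij}(x+a_{ij}m_j)$, and let $q:=\prod_{i,j}|a_{ij}|$. By \eqref{w}, $q\le W^{dsK}=M^{o(1)}$. For $y\in[\sqrt M]^s$, make the substitutions
\[
x\mapsto x+q(y_1+\dots+y_s),\qquad m_j\mapsto m_j-\sum_{l=1}^s\frac q{a_{lj}}y_l .
\]
Each $m_j$ moves by $o(M)$, the $F_{ij}$ are bounded, and $\int|\nu-1|\ll1$, so the integral changes by $o(1)$. In the new argument of $F_{ij}$ the variable $y_i$ cancels. After averaging over $y$, the integral therefore becomes
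\[
\E_{x,m_1,\dots,m_K}\E_y\,(\nu-1)\big(x+q(y_1+\dots+y_s)\big)\prod_{i=1}^sb_i+o(1),
\]
where $b_i=b_i(x,m_1,\dots,m_K,y)\in[-1,1]$ does not depend on $y_i$. We remove $b_1,\dots,b_s$ by applying the Cauchy--Schwarz inequality once for each $y_i$. The $2^s$-th power of the main term is then at most
\[
\E_{y^{(0)},y^{(1)}\in[\sqrt M]^s}\int\prod_{\omega\in\{0,1\}^s}T^{q(y_1^{(\omega_1)}+\dots+y_s^{(\omega_s)})}(\nu-1).
\]
This is $o(1)$ by Corollary \ref{forms}, provided that $J\ge2^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Let $\mathcal K$ be the convex hull of $\F$, and write $z_+:=\max(z,0)$. By the minimax theorem and the bounds $0\le f\le\nu$,
\[
\min_{g:X\to[0,1]}\ \max_{\psi\in\mathcal K}\int(f-g)\psi=\max_{\psi\in\mathcal K}\Big(\int f\psi-\int\psi_+\Big)\le\max_{\psi\in\mathcal K}\int(\nu-1)\psi_+ .
\]
For $\psi\in\mathcal K$ and fixed $K$, the power $\psi^K$ is a convex combination of the products in Lemma \ref{many}, so $\int(\nu-1)\psi^K=o(1)$. Fix $\eps>0$, and approximate $z_+$ to within $\eps$ on $[-1,1]$ by a fixed element of $\R[z]$. It follows that the right side above is at most $2\eps+o(1)$. Since $\eps$ is arbitrary and $\F=-\F$, a minimizing $g$ has the required property.
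\end{proof}

\begin{remark}
In \cite{narrow} the analogues of the $a_{ij}$ are as large as a power of $\log N$. The requirement that $q$ be small compared with $M$ then makes $L$ depend on $K$, and hence on $\delta$.
\end{remark}

\section{Linearization}\label{lin-sec}

We turn to Theorem \ref{lin}. Suppose that its conclusion fails for some $D$, and pass to a subsequence on which $|\int uD|\gg1$. Let $\lim$ denote the limit along a non-principal ultrafilter on this subsequence. In this section, assertions about polynomials are required to hold only for a set of $N'$ in the ultrafilter. In particular, a choice among finitely many alternatives can be made independently of $N'$.

A bounded function is, by our conventions, a uniformly bounded sequence of functions indexed by $N'$. Give the space of these the semi-definite inner product $\langle F,F'\rangle:=\lim\int FF'$. Let $\mathcal H$ be the Hilbert space obtained by factoring out the null vectors and completing.

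\begin{lemma}[Lowering the degree]\label{lower}
Suppose that $v\in\mathcal H$ has non-zero inner product with a tame dual function of length $n$ and degree $\ell\ge2$. Then it has non-zero inner product with a tame dual function of length at most $2^{t(n,d)}(n+1)$ and degree less than $\ell$.
\end{lemma}

Assume this for the moment. If $\langle v,D\rangle\ne0$, then at most $d-1$ applications of the lemma give a tame $D'$ of degree one with $\langle v,D'\rangle\ne0$. Its length is bounded in terms of $k$ and $d$, and we define $s\geq k-1$ to be such a bound. The slopes of $D'$ are $O(W^{d-1})$, and so are at most $W^d$ in magnitude for large $N'$. After absorbing constant terms into the functions and padding with factors equal to $1$, we see that $D'$ is a fixed multiple of an element of $\F$.

Thus every $v$ orthogonal to $\F$ is orthogonal to $D$. In other words, $D$ lies in the closed linear span of $\F$ in $\mathcal H$. Given a fixed $\eps>0$, choose a finite linear combination $\Psi$ of elements of $\F$, with fixed coefficients, such that $\|D-\Psi\|_{\mathcal H}\le\eps$. The hypothesis on $u$ and \eqref{key} give
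\[
\Big|\lim\int uD\Big|^2=\Big|\lim\int u(D-\Psi)\Big|^2\le C\eps^2 .
\]
Since $C$ does not depend on $\eps$, this contradicts $|\int uD|\gg1$ and proves Theorem \ref{lin}.

\begin{proof}[Proof of Lemma \ref{lower}]
We use systems with $I=[M]$, and now take the value to mean its limit along the ultrafilter. For bounded functions, the value is at most the product of the $\mathcal H$-norms of any two of them and the suprema of the absolute values of the others. It therefore extends continuously to systems in which one or two of the functions belong to $\mathcal H$.

Consider systems with non-zero value and the following properties:
\begin{enumerate}
\item[(a)] all polynomials have degree at most $\ell$ and coefficients $O(W^{d-1})$;
\item[(b)] one pair is $(Q_0,v)$, and for $\alpha\ne0$ the function $f_\alpha$ is bounded and $Q_\alpha-Q_0$ is non-constant;
\item[(c)] $\alpha$ is active exactly when $Q_\alpha-Q_0$ has degree $\ell$.
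\end{enumerate}
The hypothesis supplies such a system, with $Q_0=0$. We show that, as long as there is an active pair, a step leads to another.

After the subtraction, $Q_0$ has degree $\ell$. For fixed $h\in\Z$, let $V_h$ be the value obtained by discarding the pairs with constant polynomials and giving the others their twins. For every fixed natural number $H$ we have van der Corput's inequality
\begin{equation}\label{vdc}
V^2\le C'\,\E_{h,h'\in[H]}V_{h-h'},
\end{equation}
where $C'$ depends only on the bounds for the discarded functions. Indeed, suppose first that $v$ is bounded, and let $G_m$ be the product of the retained factors $T^{Q_\alpha(m)}f_\alpha$. Then $\E_mG_m=\E_m\E_{h\in[H]}G_{m+h}+o(1)$ uniformly on $X$, so
\[
V^2\le C'\lim\E_m\int\big(\E_{h\in[H]}G_{m+h}\big)^2 .
\]
Expanding the square and shifting $m$ gives \eqref{vdc}. The case of general $v$ follows by continuity.

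The $V_h$ are bounded uniformly in $h$. Letting $H\to\infty$ in \eqref{vdc}, we conclude that $V_h\ne0$ for infinitely many $h$. For each retained $\alpha$, including $\alpha=0$, the polynomial $Q_\alpha^h-Q_0$ is constant for at most one $h$: constancy forces $\deg Q_\alpha=\ell\ge2$, and then \eqref{diff} applies. Fix an $h$ with $V_h\ne0$ that avoids these values. In the twin $(Q_0^h,v)$, replace $v$ by a bounded function so close to it in $\mathcal H$ that the value remains non-zero. The new system satisfies (b). It satisfies (a) because $h$ is fixed, and (c) because $Q_\alpha^h-Q_\alpha$ has degree less than $\ell$.

By Lemma \ref{pet}, no active pair remains after at most $t(n,d)$ steps. Now subtract $Q_0$ from every polynomial, and multiply together any functions that share a polynomial. The value becomes the inner product of $v$ with a dual function of the required kind.
\end{proof}

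\section{Densification}\label{dens-sec}

Only Theorem \ref{dens} is left. For each $i$ we have $\Lambda(f_1,\dots,f_k)=\int f_iD_i$, where
\[
D_i:=\E_{m\in[M]}\prod_{l\ne i}T^{\tilde P_l(m)-\tilde P_i(m)}f_l
\]
is a dual function of length $k-1$. Let $f_j=u$. We use induction on the number of indices $i\ne j$ for which $f_i$ is not assumed to be bounded. If there are none, then $D_j$ is tame and the hypothesis applies.

Otherwise, let $i$ be such an index. Replacing $f_i$ by the bounded function $\operatorname{sgn}D_i$ turns $\Lambda(f_1,\dots,f_k)$ into $\int|D_i|$, which is therefore $o(1)$ by induction. Bounding each $f_l$ by $O(\nu)$ and applying Corollary \ref{forms} in three variables gives $\int|D_i|^3\ll1$, provided that $J\ge3(k-1)$. Hence
\[
\int D_i^2\le\Big(\int|D_i|\Big)^{1/2}\Big(\int|D_i|^3\Big)^{1/2}=o(1),
\]
and \eqref{key} yields $\int f_iD_i=o(1)$. This closes the induction.

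All the conditions imposed on $J$ involve only $k$ and $d$. The proof of Theorem \ref{main} is complete.

\section{The linear case}

It is stated in \cite{narrow}, without details, that $L=O(k2^k)$ suffices for arithmetic progressions. A small modification of our argument recovers this. We do not optimize the constant, which is larger than those in \cite{narrow,shao,shao2}.

Let $d=1$. We may take $s=k-1$, and Theorem \ref{lin} is immediate because $D$ is already a fixed multiple of an element of $\F$. Proposition \ref{two} is then needed only for $D=D'$. In that case the active polynomials have at most $k-1$ distinct slopes, so $k-1$ steps suffice. Thus $J=k2^k$ meets all our requirements.

To make $L$ linear in $J$, we truncate the sieve. Let $h_1,\dots,h_j$ be distinct, and repeat the proof of \eqref{euler} with one shift $h_i$ listed twice, keeping the original $\Delta$. The error $O(R^{4J+4}/N)$ is still $o(1)$, since $J\geq8$. For $p\nmid\Delta$, just nine ways of sharing $p$ involve only the two equal shifts. Each of these contributes at most $2/p$, and every other way contributes at most $4/p^2$. Hence
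\[
\int T^{h_i}\nu_0\cdot T^{h_1}\nu_0\cdots T^{h_j}\nu_0\ll\prod_{p\le R}\Big(1+\frac{18}p\Big)\ll\log^{18}N .
\]
Now replace $\nu_0$ by $\min(\nu_0,\log^{19}N)$. This lowers it by at most $\nu_0^2/\log^{19}N$, so \eqref{indep} is preserved, and we still have $f\le\nu$. The left side of \eqref{crude} is now at most $\log^{19J}N$. Since \eqref{crude} was the only reason for taking $L$ large, we may take $L=38k2^k+2$.

\end{document}
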